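# Maximum independent sets and double subdivisions: approximation in hereditary classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Subdividing every edge twice is the standard way to prove that the maximum independent set problem is hard in a hereditary class. We prove a converse for approximation: if near-linear independent sets can be found in the graphs whose double subdivisions belong to the class, then the class admits an $n^{o(1)}$-approximation in quasi-polynomial time. For graphs with no induced subdivision of a fixed graph we obtain the ratio $n^{O(1/\log\log n)}$, which is optimal under Gap-ETH, and, for bounded degree, a polynomial-time algorithm whose ratio does not depend on the degree.

## 1 Introduction

A set of pairwise non-adjacent vertices of a graph $G$ is called *independent*, and the largest size of such a set is denoted $\alpha(G)$. An algorithm for the maximum independent set problem has *ratio* $\rho$ if it always finds an independent set of size at least $\alpha(G)/\rho$. In general $n$-vertex graphs, achieving ratio $n^{1-\varepsilon}$ is NP-hard [19].

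Many hardness results for hereditary classes come from a single reduction. The *double subdivision* $L^{(2)}$ of a graph $L$ is obtained by placing two new vertices on every edge. It satisfies $\alpha(L^{(2)})=\alpha(L)+|E(L)|$ [18]. For a hereditary class $\mathcal X$, we call
$$\mathcal B(\mathcal X)=\{L: L^{(2)}\in\mathcal X\}$$
the *base* of $\mathcal X$. The base is closed under taking subgraphs, and computing $\alpha$ is at least as hard in $\mathcal X$ as in its base.

Harutyunyan, Lampis, Lozin and Monnot [10] discuss three ways of blocking this reduction in subcubic graphs, and solve the problem for subcubic graphs without large apples with a long stem. For graphs excluding a subdivided claw, the problem is now known to be polynomial when the degree is bounded [1] or an induced biclique is excluded [7], and quasi-polynomial in general [9].

These results concern particular ways of blocking the reduction. We ask what blocking it achieves in an *arbitrary* hereditary class. A standard product argument limits what can be expected. Call a graph *$H$-subdivision-free* if none of its induced subgraphs is a subdivision of $H$.

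**Theorem 1.** *Let $H$ be obtained from $K_{1,4}$ by subdividing each edge once. In $H$-subdivision-free graphs, no quasi-polynomial algorithm has ratio $2^{(\log n)^{1-\varepsilon}}$ for a fixed $\varepsilon>0$, unless NP has quasi-polynomial algorithms. Under Gap-ETH, none has ratio $n^{o(1/\log\log n)}$.*

*Proof.* For some $c>1$, estimating $\alpha(G)$ within a factor $c$ in $s$-vertex subcubic graphs is NP-hard [2, 17]. The reductions from sparse Max-3SAT have linear size, so under Gap-ETH this cannot be done in time $2^{o(s)}$.

The $j$-th lexicographic power of $G$ has $n=s^j$ vertices and independence number $\alpha(G)^j$. A subdivision of $H$ has no non-trivial module, so if it were induced in this power, it would be induced in $G$. This is impossible since $G$ is subcubic. Hence ratio $\rho(n)$ gives an estimate of $\alpha(G)$ within $\rho(n)^{1/j}$.

For the first claim take $j=\lceil(\log s)^{1/\varepsilon}\rceil$. For the second, if the running time is $2^{(\log n)^b}$, take $j=\lfloor s^{1/(2b)}\rfloor$. In both cases $\rho(n)^{1/j}\to1$. ∎

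On the positive side, ratio $n^\varepsilon$ is achievable in polynomial time for string graphs [8] and for graphs of bounded twin-width given with a contraction sequence [3]. Graphs excluding an induced minor have a quasi-polynomial approximation scheme [4]. Bonnet, Thomassé, Tran and Watrigant [5] asked for ratio $n^{1-\delta}$ in $H$-free graphs, and showed that some ratio $n^{\delta}$ is hard to achieve in graphs of any fixed girth.

In the present paper we prove the following.

1. If a hereditary class omits the double subdivision of even one graph, then ratio $n^{1-\delta}$ is achievable in quasi-polynomial time for some $\delta>0$.
2. If independent sets of size $M^{1-o(1)}$ can be found in the $M$-vertex graphs of the base, then ratio $n^{o(1)}$ is achievable in randomized quasi-polynomial time.
3. For every graph $H$, the $H$-subdivision-free graphs admit ratio $n^{O(1/\log\log n)}$ in quasi-polynomial time, which matches Theorem 1. For bounded degree they admit, in polynomial time, a ratio depending on $H$ only.

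The second result applies to every class excluding the induced odd subdivisions of some graph, and to every monadically dependent class. It also shows that a hereditary class in which ratio $n^\delta$ is out of reach must contain, for some fixed $r$, the $r$-subdivision of every graph.

The closest earlier work is that of Nguyen, Scott and Seymour [15]. They used systems of stars to prove that $H$-subdivision-free graphs of bounded clique number have independent sets of near-linear size. We adopt their star systems, but we have no bound on the clique number and must compete with an unknown optimum. Guessing a few vertices of that optimum comes from [6]. Section 4.3 follows the iterative sparsification strategy of [16]. Sampling paths of low congestion, as in Section 5, was used for induced minors in [12].

## 2 Preliminaries

Graphs are finite and simple, and logarithms are binary. We write $N(v)$ for the neighbourhood of $v$, $N[v]=N(v)\cup\{v\}$, and $N[A]=\bigcup_{v\in A}N[v]$. Two vertex sets *touch* if they intersect or are joined by an edge. *Quasi-polynomial* means $2^{(\log n)^{O(1)}}$. Inputs of bounded size are solved by brute force, so we assume that $n$ is large.

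*Outline of the proof.*

1. We guess a few vertices of an optimal set $I$, after which every vertex has few neighbours in $I$.
2. We solve the problem recursively in neighbourhoods and greedily collect induced stars with few edges between them (Section 3).
3. An induced matching between the leaves forms a double subdivision together with the centres. We can therefore use independent sets of graphs in the base to destroy the edges between stars (Section 4).
4. When all subdivisions of $H$ are excluded, we replace stars by random walks. This lowers the loss to a constant per level of recursion (Section 5).

The first step uses the following lemma.

**Lemma 1.** *Let $I$ be a non-empty independent set in a graph with at most $n$ vertices, and let $Y\ge2$ be an integer. There is a set $W\subseteq I$ with $|W|\le Y\lceil\log n\rceil$ such that every vertex with more than $|I|/Y$ neighbours in $I$ has a neighbour in $W$.*

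*Proof.* Draw $Y\lceil\log n\rceil$ vertices of $I$ independently and uniformly. A vertex with more than $|I|/Y$ neighbours in $I$ is adjacent to none of them with probability at most $e^{-\log n}<1/n$. ∎

## 3 From large independent sets to star systems

An *$(M,m)$-system* consists of $M$ vertex-disjoint induced stars, with centres $v_1,\dots,v_M$ and leaf sets $X_1,\dots,X_M$ of size $m$, such that no centre has a neighbour in another star. It is *$q$-sparse* if every leaf has at most $m/q$ neighbours among the leaves.

Let $q$ and $m_0$ be positive integers. A *$(q,m_0)$-packing* in a vertex set $R$ repeats the following step some number of times:

- choose an induced star in $G[R]$ with centre $v$ and $m_0$ leaves;
- remove from $R$ the set $N[v]$, and every vertex with at least $m_0/(32q)$ neighbours among all leaves chosen so far.

**Lemma 2.** *Let $I$ be an independent set and let $\delta\ge1$. Suppose that every vertex of $R$ has at most $\delta$ neighbours in $I\cap R$. If a $(q,m_0)$-packing in $R$ chooses $p\ge1$ stars, then*

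*(a) it removes at most $34qp\delta$ vertices of $I$;*

*(b) a $q$-sparse $(\lceil p/2\rceil,\lceil m_0/2\rceil)$-system can be found in polynomial time.*

*Proof.* The sets $N[v]$ remove at most $2p\delta$ vertices of $I$. There are at most $pm_0\delta$ pairs consisting of a leaf and an adjacent vertex of $I\cap R$. So at most $32qp\delta$ vertices of $I$ are removed for having many neighbours among the leaves. This proves (a).

Each vertex of a chosen star is non-adjacent to the earlier centres and has fewer than $m_0/(32q)$ neighbours among the earlier leaves. Hence at most $pm_0/8$ leaves are adjacent to the centre of another star. Also, the leaves span at most $pm_0^2/(32q)$ edges, so at most $pm_0/8$ leaves have more than $m_0/(2q)$ neighbours among the leaves.

Discard the leaves of both kinds. At least $p/2$ stars keep at least $m_0/2$ leaves. Take $\lceil p/2\rceil$ of these stars, with $\lceil m_0/2\rceil$ leaves from each. ∎

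Let $0<\varepsilon<1$ and let $Y\ge2$ be an integer. An *$(\varepsilon,Y)$-extractor* for $\mathcal X$ provides, for every integer $x\ge Y$,

- positive integers $M=M(x)$ and $q=q(x)$ with $300Mq\log^2x\le x$;
- a procedure that, given a $q$-sparse $(M,m)$-system in a graph of $\mathcal X$, finds an independent set of size at least $4x^{1-\varepsilon}m$.

**Lemma 3.** *Suppose a hereditary class $\mathcal X$ has an $(\varepsilon,Y)$-extractor. Then in every $n$-vertex graph $G\in\mathcal X$ we can find an independent set of size at least $\alpha(G)^{1-\varepsilon}/2$. This takes $n^{O(Y\log^2n)}$ steps and calls to the extractor, all with $x\le n$.*

*Proof.* We describe a procedure $\mathrm{Find}(G,k)$ that returns an independent set. We show by induction on the positive integer $k$ that this set has size at least $k^{1-\varepsilon}/2$ whenever $\alpha(G)\ge k$. Trying all $k\le n$ then proves the lemma.

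For each $W\subseteq V(G)$ with $|W|\le Y\lceil\log n\rceil$, let $R$ be the set of vertices with no neighbour in $W$. Run phases $i=0,1,\dots$, where phase $i$ uses $x=2^iY$ and $\delta=k/x$.

- If $\delta<1$, record the set of isolated vertices of $G[R]$ and stop.
- Otherwise put $k'=\lfloor\delta/2\rfloor+1$ and $m_0=\lceil (k')^{1-\varepsilon}/2\rceil$, and start a new $(q(x),m_0)$-packing in $R$. To look for the next star, call $\mathrm{Find}(G[N(v)\cap R],k')$ for every $v\in R$.
- If the packing reaches $2M(x)$ stars, apply Lemma 2(b) and the extractor, record the result, and stop.
- If, before that happens, all the calls return fewer than $m_0$ vertices, go to the next phase with the current $R$.

The procedure returns the largest set recorded over all choices of $W$. Since $k'\le\delta\le k/2$, the recursion has depth at most $\log n$, which gives the time bound.

Now let $I$ be an independent set of size $k$, and consider the set $W$ given by Lemma 1. Initially $I\subseteq R$.

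We claim that at the start of each phase every vertex of $R$ has at most $\delta$ neighbours in $I\cap R$. In phase 0 this holds by the choice of $W$. When we pass from one phase to the next, the induction hypothesis gives $\alpha(G[N(v)\cap R])\le k'-1\le\delta/2$ for all $v\in R$, which proves the claim.

If some phase reaches $2M$ stars, the recorded set has size at least
$$4x^{1-\varepsilon}\cdot\frac{m_0}{2}\ \ge\ (xk')^{1-\varepsilon}\ \ge\ (k/2)^{1-\varepsilon}\ \ge\ k^{1-\varepsilon}/2 .$$
Otherwise, by Lemma 2(a), the number of vertices of $I$ removed in phase $i$ is at most
$$\frac{68Mqk}{x}\le\frac{k}{4\log^2x}\le\frac{k}{4(i+1)^2}.$$
These numbers sum to less than $k/2$. Once $\delta<1$, all remaining vertices of $I$ are isolated in $G[R]$, so the recorded set has size at least $k/2$. ∎

## 4 Destroying the edges between stars

By Lemma 3 it remains to construct extractors. Throughout this section, all systems lie in a graph of a hereditary class $\mathcal X$.

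### 4.1 Links

A *link* is an edge between two leaves. Its ends lie in different stars. Two distinct links *clash* if an end of one is adjacent to an end of the other. In particular, links with a common end clash.

The *pattern* of a set of links is the graph on $\{1,\dots,M\}$ in which $i$ and $j$ are adjacent when one of these links joins $X_i$ to $X_j$.

**Lemma 4.** *The pattern of a set of pairwise non-clashing links belongs to $\mathcal B(\mathcal X)$.*

*Proof.* Keep one link for each edge of the pattern. The centres and the ends of these links induce the double subdivision of the pattern. ∎

Let $\nu_{ij}$ be the size of a maximum matching between $X_i$ and $X_j$. Deleting the ends of such a matching destroys all links between the two stars.

### 4.2 The base omits a graph

If the base omits some graph, then it omits a complete graph, because it is closed under subgraphs.

**Lemma 5.** *If $K_t\notin\mathcal B(\mathcal X)$, where $t\ge3$, then $\mathcal X$ has a polynomial-time $(1-\frac1{5t},Y)$-extractor for some constant $Y$.*

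*Proof.* Put $M=\lfloor x^{1/5}\rfloor$ and $q=2M^3$. Then $300Mq\log^2x\le x$ for large $x$. Let $L$ be the graph on $\{1,\dots,M\}$ whose edges are the pairs $ij$ with $\nu_{ij}>m/(2M)$.

A link clashes with at most $2m/q=m/M^3$ links of any one matching, and $L$ has fewer than $M^2/2$ edges. So we can greedily choose pairwise non-clashing links, one for each edge of $L$. By Lemma 4, $L$ contains no $K_t$.

The usual proof of Ramsey's theorem finds an independent set $S$ of $L$ of size $\lfloor M^{1/(t-1)}\rfloor$. For all pairs $i,j\in S$, delete the ends of a maximum matching between $X_i$ and $X_j$. Each star loses at most $m/2$ leaves. The remaining leaves of the stars in $S$ form an independent set of size at least $|S|m/2$, which exceeds $4x^{1/(5t)}m$ for large $x$. ∎

### 4.3 The base has large independent sets

Lemma 5 needs $q$ to be larger than $M$. To obtain a small $\varepsilon$ we need $q$ to be a small power of $M$, and then we can no longer expect to realise all relevant pairs of stars in one pattern. We use a sequence of sparse random patterns instead.

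The *density* of an $(M,m)$-system is
$$\sigma=\frac1{mM}\sum_{i<j}\nu_{ij}.$$
Always $\sigma\le M$. If $\sigma\le1/4$, then deleting the ends of one maximum matching for each pair leaves an independent set of at least $mM/2$ leaves.

**Lemma 6.** *Suppose an algorithm $\mathcal A$ finds an independent set of size at least $|V(L)|/\kappa$ in every $L\in\mathcal B(\mathcal X)$ with at most $M$ vertices. Let $D\geq 1$. Given a $D^2$-sparse $(M,m)$-system of density $\sigma>1/4$, we can select at least $M/(2\kappa)$ of its stars, and $\lceil m/2\rceil$ leaves from each, so that the new system has density at most $3072\kappa\sigma/D$. The expected number of calls to $\mathcal A$ is at most two, and the remaining work takes expected polynomial time.*

*Proof.* Put $b=\lceil8\sigma\rceil\le12\sigma$. Choose an inclusion-wise maximal set $F$ of links such that

- the links of $F$ between any two stars form a matching;
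- every leaf is incident with at most $b$ links of $F$.

Call a leaf *full* if it is incident with exactly $b$ links of $F$. Since $|F|\le\sigma mM$, at most $mM/4$ leaves are full. So the set $S_0$ of stars having at least $m/2$ non-full leaves has size at least $M/2$.

For a set $S$ of stars, let $F[S]$ be the set of links of $F$ between stars of $S$. By the maximality of $F$, every link between non-full leaves of $X_i$ and $X_j$ shares an end with a link of $F$ between $X_i$ and $X_j$. Consequently:

(∗) if we keep only the stars of $S$ and only non-full leaves, then the sum of the new numbers $\nu_{ij}$ is at most $2|F[S]|$.

The system has a link, so $m\ge D^2$. Sample each link of $F$ independently with probability $p=D/(bm)$.

We have $|F|\le bmM/2$, and each link clashes with at most $2bm/D^2$ links of $F$. Thus the expected number of sampled links that clash with another sampled link is at most
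$$\frac{bmM}{2}\cdot\frac{2bm}{D^2}\cdot p^2=M .$$
With probability at least $3/4$ there are at most $4M$ of them.

If $p|F[S]|\ge32M$, then by the Chernoff bound the probability that fewer than $16M$ links of $F[S]$ are sampled is at most $e^{-4M}$. There are only $2^M$ sets $S$. So, with probability at least $3/4$, every such set $S$ spans at least $16M$ sampled links.

Let $L$ be the pattern of the sampled links that clash with no other sampled link. By Lemma 4, $L\in\mathcal B(\mathcal X)$. With probability at least $1/2$ both events above occur, and then every independent set $S$ of $L$ satisfies
$$|F[S]|<32M/p=32Mbm/D. \tag{1}$$

Apply $\mathcal A$ to $L[S_0]$ to obtain a set $S$ with $|S|\ge M/(2\kappa)$. If (1) fails, sample again. Otherwise keep the stars of $S$, with $\lceil m/2\rceil$ non-full leaves each. By (∗), the new density is at most
$$\frac{64Mbm/D}{(m/2)\cdot M/(2\kappa)}=\frac{256\kappa b}{D}\le\frac{3072\kappa\sigma}{D}.\qquad∎$$

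**Lemma 7.** *Suppose a quasi-polynomial algorithm $\mathcal A$ finds an independent set of size $M^{1-o(1)}$ in every $M$-vertex graph of $\mathcal B(\mathcal X)$. Then for every integer $J\ge8$ and all sufficiently large $Y$, the class $\mathcal X$ has a $(7/J,Y)$-extractor running in expected quasi-polynomial time.*

*Proof.* Put
$$D=\lceil x^{2/J}\rceil,\qquad q=2^JD^2,\qquad M=\lfloor x^{1-5/J}\rfloor,\qquad \kappa=x^{1/J^2}.$$
For large $x$ we have $300Mq\log^2x\le x$, and $\mathcal A$ satisfies the hypothesis of Lemma 6 with this $\kappa$.

Apply Lemma 6 until the density is at most $1/4$, but at most $J$ times. Each application at worst halves the sparsity parameter, so every system to which we apply the lemma is $D^2$-sparse. After $J$ applications the density would be at most
$$x\,(3072\kappa/D)^J\le3072^J\,x^{-1+1/J},$$
which is below $1/4$ for large $x$.

So we reach a system of density at most $1/4$, with at least $M/(2\kappa)^J$ stars and at least $m/2^J$ leaves in each. It yields an independent set of size at least
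$$\frac{mM}{2\cdot4^Jx^{1/J}},$$
which exceeds $4x^{1-7/J}m$ for large $x$. ∎

## 5 From stars to long subdivisions

In this section we fix a graph $H$. By Mader's theorem [13], there is an integer $a$ such that every graph with $M\ge1$ vertices and more than $aM$ edges contains a subdivision of $H$ as a subgraph.

Put $D=16(a+2)$ and $\gamma=1/(3D^2)$. Choose an integer $c\ge48D/\gamma$ so large that $\theta=2/\sqrt c$ satisfies $\theta\le1/4$ and
$$\frac1c+2\sum_{j\ge1}(j+1)\theta^j\le\frac\gamma2. \tag{2}$$

Let $G$ be an $H$-subdivision-free graph with $N$ vertices in which $|N[v]|\le\Delta$ for all $v$. Let $s\ge2$ be an integer with $s\ge c\Delta\log s$, and put $r=\lceil\log s\rceil$. We assume an *oracle* of ratio $\rho$ for the induced subgraphs of $G$ with at most $s$ vertices.

A *trip* from a vertex $v$ is a sequence $a_0,\dots,a_j$ with $j\le r$, where $a_0\in N[v]$ and $a_{i+1}\in N[a_i]$. A *fountain* with centre $v$ is a probability distribution on trips from $v$, some of which are declared *finished*, such that:

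- **(F1)** the trip is finished with probability at least $1/2$, and for each vertex $u$ the probability that it is finished and ends at $u$ is at most $1/s$;
- **(F2)** two independent trips touch with probability at most $\gamma$.

**Lemma 8.** *Let $R\subseteq V(G)$ be non-empty, and take all neighbourhoods in $G[R]$. With $s^{O(\log s)}N^{O(1)}$ steps and oracle calls, we can find either a fountain in $G[R]$ or a non-empty independent set $A\subseteq R$ with $\alpha(G[N[A]])\le c\rho|A|$.*

*Proof.* Call a set *large* if it has more than $s$ vertices. For a non-empty independent set $A$, define $A^+=N[A]$ if $N[A]$ is large. Otherwise let $A^+$ be the answer of the oracle on $G[N[A]]$. If an answer ever has fewer than $c|A|$ vertices, we return $A$. So assume that all answers satisfy $|A^+|\ge c|A|$.

Take any $v\in R$, and put $A_0=\{v\}^+$ and $d=|A_0|$. Then $A_0$ is an independent subset of $N[v]$ and $d\ge c$. If a later answer of the oracle has more than $d$ vertices in some $N[w]$, we restart with $w$ in place of $v$ and with these vertices as $A_0$. There are at most $\Delta$ restarts. So we may assume that $A_0$ and all later answers have at most $d$ vertices in each closed neighbourhood.

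*Transfers.* Let $A$ be a non-empty independent set that is not large, and give each of its vertices mass $1/|A|$. As long as the set $A'$ of vertices still holding some of their original mass is non-empty, perform the following round. Assign to each $b\in(A')^+$ a parent in $A'\cap N[b]$. Then move mass from parents to children, the same amount to every child, until some parent runs out. Moved mass is not moved again. There are at most $|A|$ rounds.

Following a random unit of mass gives a uniformly random vertex of $A$, a set $B=(A')^+$, and a vertex of $B$ equal or adjacent to the first vertex. Given $B$, the second vertex is uniform in $B$.

When total mass $y$ remains to be moved, we have $|A'|\ge y|A|$. Therefore
$$\mathbb E\big[\,|B|^{-1/2}\,\mathbf 1(B\text{ is not large})\,\big]\le\int_0^1(cy|A|)^{-1/2}\,dy=\theta|A|^{-1/2}. \tag{3}$$

*The trip.* Choose $a_0$ uniformly in $A_0$. Given $A_j$ and $a_j$, stop and declare the trip finished if $A_j$ is large. Otherwise, if $j<r$, follow a random unit of the mass of $a_j$ in the transfer of $A_j$, obtaining $A_{j+1}$ and $a_{j+1}$. By induction, $a_j$ is uniform in $A_j$ given $A_0,\dots,A_j$. The whole distribution involves $s^{O(r)}$ sets.

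Let $Z_j=(d/|A_j|)^{1/2}$ if $A_j$ is defined and not large, and let $Z_j=0$ otherwise. By (3), $\mathbb EZ_j\le\theta^j$. An unfinished trip has $Z_r\ge s^{-1/2}$, so its probability is at most $\sqrt s\,\theta^r\le s^{-3/2}\le1/2$. The last vertex of a finished trip is uniform in a large set. This proves (F1).

For any $w\in R$, the probability that $A_j$ is defined and not large and $a_j\in N[w]$ is at most
$$\mathbb E\min(1,Z_j^2)\le\mathbb EZ_j\le\theta^j.$$
The probability that the trip is finished and ends in $N[w]$ is at most $\Delta/s$.

Now take two independent trips. There are three ways in which they can touch.

- Their first vertices touch only if they are equal, which has probability $1/d\le1/c$.
- The last vertex of a finished trip touches the other trip with probability at most $2(r+1)\Delta/s\le\gamma/2$ in total.
- For each $j\ge1$ there are at most $2(j+1)$ further pairs of positions whose larger index is $j$. Each of them contributes at most $\theta^j$.

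By (2), property (F2) follows. ∎

**Lemma 9.** *With $s^{O(\log s)}N^{O(1)}$ steps and oracle calls, we can find a set $B\subseteq V(G)$ and an independent set $J$ such that*
$$|B|\le cN\Delta\log^2s/s\qquad\text{and}\qquad\alpha(G-B)\le c\rho|J|.$$

*Proof.* Put $\eta=\gamma/(r+1)$. Start with $R=V(G)$ and $J=B=\emptyset$, and apply Lemma 8 until $R$ is empty.

If the lemma returns a set $A$, add $A$ to $J$ and remove $N[A]$ from $R$.

If it returns a fountain, store it. The *load* of a vertex $w$ is the sum, over the stored fountains, of the probability that $N[w]$ contains the centre or a vertex of the trip. Move every vertex of $R$ with load at least $\eta$ to $B$. In particular, the new centre and all its neighbours leave $R$.

The set $J$ is independent. The removed sets $N[A]\cap R$ partition $V(G)\setminus B$, so $\alpha(G-B)\le c\rho|J|$.

Each fountain adds at most $(r+2)\Delta$ to the total load. We will show that fewer than $M=\lceil4DN/s\rceil$ fountains are stored. This gives
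$$|B|\le\frac{4DN}{s}\cdot\frac{(r+2)\Delta}{\eta}\le\frac{cN\Delta\log^2s}{s}.$$

Suppose that $M$ fountains are stored, with centres $v_1,\dots,v_M$ in this order. The centres are pairwise non-adjacent. Let $p_i(u)$ be the probability that the $i$-th trip is finished and ends at $u$, and let $P(u)=\sum_ip_i(u)$. Call $u$ *popular* if $P(u)\ge D/s$. By (F1),
$$\sum_{u\text{ popular}}P(u)\ge M/2-DN/s\ge M/4 .$$

*Choosing bridges.* For $i<j$, an *$ij$-bridge* is a pair $(T,T')$ of finished trips, from fountains $i$ and $j$, that end at the same popular vertex $u$. Give it weight $D\Pr(T)\Pr(T')/P(u)$.

Since $p_i(u)\le1/s\le P(u)/D$, the $ij$-bridges have total weight at most 1. Independently for each pair $i<j$, choose at most one $ij$-bridge, using the weights as probabilities. The expected number of chosen bridges is at least
$$\frac D2\sum_{u\text{ popular}}\Big(P(u)-\frac1s\Big)\ge\frac{DM}{16}.$$
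Moreover, a given trip $T$ of a given fountain occurs in at most $D\Pr(T)$ chosen bridges in expectation.

*Cleaning.* Two independent trips of the same fountain touch with probability at most $\gamma$, by (F2). Every vertex on a trip of fountain $j$ had load less than $\eta$ from the earlier fountains. So the probabilities that the trip of fountain $j$ touches the trip of fountain $i$, summed over $i<j$, are at most $(r+1)\eta=\gamma$. Different pairs choose their bridges independently. Hence the expected number of pairs of distinct chosen bridges that touch is at most $2D^2\gamma M$.

No trip touches the centre of an earlier fountain, and every centre had load less than $\eta$ from the earlier fountains. So the expected number of chosen bridges in which a trip touches a centre other than its own is at most $D\eta M\le D^2\gamma M$.

Discard these bridges, and one bridge from each touching pair. The expected number of remaining bridges is at least
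$$DM/16-3D^2\gamma M=(a+1)M.$$
Fix an outcome with more than $aM$ remaining bridges. They define a simple graph $L$ on $\{1,\dots,M\}$, and by the choice of $a$, $L$ contains a subdivision of $H$.

For each remaining $ij$-bridge, take a shortest path from $v_i$ to $v_j$ whose inner vertices lie on the bridge. The inner vertices of such a path touch no other path's inner vertices and no other centre. These paths therefore form, together with the centres, an induced subdivision of $L$. It contains an induced subdivision of $H$, a contradiction. ∎

## 6 Conclusion

Combining Sections 3 and 4, we obtain our main result.

**Theorem 2.** *Let $\mathcal X$ be a hereditary class.*

*(a) If $\mathcal B(\mathcal X)$ is not the class of all graphs, then there is $\delta>0$ such that an independent set of size at least $\alpha(G)^\delta/2$ can be found in every $G\in\mathcal X$ in time $n^{O(\log^2n)}$.*

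*(b) If a quasi-polynomial algorithm finds an independent set of size $M^{1-o(1)}$ in every $M$-vertex graph of $\mathcal B(\mathcal X)$, then the maximum independent set problem in $\mathcal X$ has a randomized algorithm of ratio $n^{o(1)}$ that runs in expected quasi-polynomial time.*

*Proof.* Part (a) follows from Lemmas 3 and 5.

For (b), put $Y=\lceil\log n\rceil$. Run the algorithm of Lemma 3 with the extractor of Lemma 7 for every $J$ with $8\le J\le\log n$, and return the largest independent set found. Every run takes expected quasi-polynomial time, because the probability that (1) holds does not depend on the quality of $\mathcal A$. For each fixed $J$ and all large $n$, the ratio is at most $2n^{7/J}$. ∎

An *odd subdivision* replaces every edge by a path with an odd number of edges. The *$r$-subdivision* places exactly $r$ new vertices on every edge.

**Corollary 1.** *The conclusion of Theorem 2(b) holds for a hereditary class $\mathcal X$ in each of the following cases:*

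*(i) for some graph $H$, the class $\mathcal X$ contains no odd subdivision of $H$;*

*(ii) for every $r\ge1$, the class $\mathcal X$ omits the $r$-subdivision of some graph.*

*Proof.* The double subdivision of an odd subdivision of $H$ is again an odd subdivision of $H$. So in case (i), no graph of the base contains an odd subdivision of $K_t$ as a subgraph, where $t=|V(H)|$. Kawarabayashi [11] proved that such graphs can be coloured in polynomial time with a number of colours depending only on $t$. We take the largest colour class.

In case (ii), suppose that for some $r\ge0$ the base contains the $r$-subdivisions of all complete graphs. Then $\mathcal X$ contains the $(3r+2)$-subdivisions of all graphs, a contradiction. Being closed under subgraphs, the base is therefore nowhere dense, and so its $M$-vertex graphs have at most $M^{1+o(1)}$ edges [14]. The greedy algorithm finds the required independent set. ∎

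Case (i) includes the graphs without odd holes. It also gives a dichotomy for hereditary classes that are closed under undoing the double subdivision of an edge: such a class either contains all graphs or admits ratio $n^{o(1)}$.

Case (ii) includes every monadically dependent class, since the $r$-subdivisions of all graphs interpret all graphs in first-order logic. In particular, it includes classes of bounded twin-width, and no decomposition is needed as input.

Section 5 gives sharper bounds when all subdivisions of a graph are excluded.

**Theorem 3.** *For every graph $H$ there is a constant $C$ such that the maximum independent set problem in $H$-subdivision-free graphs has deterministic algorithms*

*(a) of ratio $n^{C/\log\log n}$, running in time $n^{O(\log^6n)}$;*

*(b) of ratio $C$, running in time $2^{O(\Delta^3)}n^{O(1)}$ on graphs of maximum degree less than $\Delta$.*

*Proof.* (a) Put $Y=\lceil\log n\rceil$, and consider a subproblem with $N$ vertices. If $N\le Y^5$, use brute force.

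Otherwise, while some vertex $v$ has $|N[v]|>N/Y^5$, branch: either delete $v$, or put $v$ in the solution and delete $N[v]$. The second option is taken at most $Y^5$ times on any branch. So there are $N^{O(Y^5)}$ branches, and one of them preserves the optimum.

On each resulting graph $G'$, apply Lemma 9 with $\Delta=N/Y^5$ and $s=\lfloor N/Y\rfloor$, using recursion as the oracle. For large $n$ we have $s\ge c\Delta\log s$ and $|B|\le2cN/Y^2\le s$. So recursion also gives an independent set $J'$ of $G'[B]$, and
$$\alpha(G')\le c\rho|J|+\rho|J'|.$$
Taking the larger of $J$ and $J'$ multiplies the ratio by at most $c+1$.

The recursion has depth at most $\log n/\log Y$, and each call makes $n^{O(Y^5)}$ further calls. Both bounds follow.

(b) Take $s=C'\Delta^3$, where the integer constant $C'$ is so large that $s\ge2c\Delta^2\log^2s$. Apply Lemma 9 with a brute-force oracle, so that $\rho=1$. Then $|B|\le n/(2\Delta)\le\alpha(G)/2$, and hence $|J|\ge\alpha(G)/(2c)$. ∎

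Theorems 2 and 3(a) extend to vertex weights and to the chromatic number at the cost of a factor $O(\log n)$ in the ratio. For weights, discard the vertices lighter than $1/n$ times the maximum weight, and group the others by powers of two. For colouring, repeatedly remove an approximately maximum independent set.

By Theorem 1, the exponent in Theorem 3(a) is optimal up to a constant factor under Gap-ETH. Under the assumption of [5], the polynomial ratio in Theorem 2(a) cannot be made subpolynomial in polynomial time, since graphs of girth at least 10 omit $K_3^{(2)}=C_9$. It remains open whether the quasi-polynomial running times in Theorems 2 and 3(a) can be made polynomial.

## References

1. T. Abrishami, M. Chudnovsky, C. Dibek, P. Rzążewski. Polynomial-time algorithm for maximum independent set in bounded-degree graphs with no long induced claws. SODA 2022.
2. P. Alimonti, V. Kann. Some APX-completeness results for cubic graphs. *Theoret. Comput. Sci.* 237 (2000).
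3. P. Bergé, É. Bonnet, H. Déprés, R. Watrigant. Approximating highly inapproximable problems on graphs of bounded twin-width. STACS 2023.
4. É. Bonnet, Y. Chang. QPTAS for Max Weight Independent Set in graphs with strongly edge-sublinear separators. arXiv:2610.16025.
5. É. Bonnet, S. Thomassé, X. T. Tran, R. Watrigant. An algorithmic weakening of the Erdős–Hajnal conjecture. ESA 2020.
6. M. Chudnovsky, M. Pilipczuk, M. Pilipczuk, S. Thomassé. Quasi-polynomial time approximation schemes for the Maximum Weight Independent Set problem in $H$-free graphs. SODA 2020.
7. M. Chudnovsky, P. Rzążewski. Max Weight Independent Set in graphs with no long claws nor large induced bicliques. arXiv:2611.00411.
8. J. Fox, J. Pach. Computing the independence number of intersection graphs. SODA 2011.
9. P. Gartland, D. Lokshtanov, T. Masařík, M. Pilipczuk, M. Pilipczuk, P. Rzążewski. Maximum weight independent set in graphs with no long claws in quasi-polynomial time. STOC 2024.
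10. A. Harutyunyan, M. Lampis, V. Lozin, J. Monnot. Maximum independent sets in subcubic graphs: new results. arXiv:1810.10940.
11. K. Kawarabayashi. Totally odd subdivisions and parity subdivisions: structures and coloring. SODA 2013.
12. T. Korhonen, D. Lokshtanov. Induced-minor-free graphs: separator theorem, subexponential algorithms, and improved hardness of recognition. SODA 2024.
13. W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174 (1967).
14. J. Nešetřil, P. Ossona de Mendez. On nowhere dense graphs. *European J. Combin.* 32 (2011).
15. T. Nguyen, A. Scott, P. Seymour. Subdivisions and near-linear stable sets. arXiv preprint, 2024.
16. T. Nguyen, A. Scott, P. Seymour. Trees and near-linear stable sets. arXiv:2409.09397.
17. C. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. *J. Comput. System Sci.* 43 (1991).
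18. S. Poljak. A note on stable sets and colorings of graphs. *Comment. Math. Univ. Carolinae* 15 (1974).
19. D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3 (2007).
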